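\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\upshape(\alph*),itemsep=2pt,parsep=0pt,topsep=4pt}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\newcommand{\eps}{\varepsilon}

\title{A quasi-polynomial $\chi$-bound for every excluded forest,\\ up to a logarithm of the number of vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for every forest $F$ there is a constant $c$ such that every $n$-vertex graph $G$ with no induced copy of $F$ and with clique number $\omega\ge2$ satisfies $\chi(G)\le(\omega\log n)^{c\log\omega}$. The best earlier bound valid for all forests, due to Bierbaumer and Buci\'c, is $C_{F,\omega}(\log n)^{14\omega}$. In particular, the bound $\omega^{O(\log\omega)}$, obtained for the five-vertex path by Scott, Seymour and Spirkl and for the six-vertex path by Huang, Zhou and Zhou, holds for every forest as soon as $\omega$ is at least a fixed positive power of $\log n$.
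\end{abstract}

\section{Introduction}

Graphs are finite and simple, and logarithms have base $2$. We write $|G|$, $\chi(G)$, $\omega(G)$ and $\alpha(G)$ for the number of vertices, the chromatic number, the clique number and the stability number of $G$. A graph is \emph{$F$-free} if none of its induced subgraphs is isomorphic to $F$. The $t$-vertex path is $P_t$.

Gy\'arf\'as~\cite{gyarfas1975} and Sumner~\cite{sumner} conjectured that for every forest $F$, the chromatic number of an $F$-free graph is bounded in terms of its clique number. This holds for paths~\cite{gyarfas1987}, for trees of radius two~\cite{kp} and for several other families (see~\cite{survey}), but the bounds are usually at least exponential. Following Nguyen, Scott and Seymour~\cite{nss8}, call $F$ \emph{near-Esperet} if $F$-free graphs satisfy $\chi\le\omega^{O(\log\omega)}$. Scott, Seymour and Spirkl~\cite{sss4} showed that $P_5$ is near-Esperet, and Nguyen~\cite{nguyenp5} later obtained a polynomial bound for it. Huang, Zhou and Zhou~\cite{hzz} recently showed that $P_6$ is near-Esperet. These proofs depend on the structure of the particular path.

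For an arbitrary forest, the bounds in the literature also involve $|G|$. When $\omega(G)$ is bounded, Nguyen, Scott and Seymour~\cite{nsstrees} proved that $\chi(G)\le|G|^{o(1)}$. Bierbaumer and Buci\'c~\cite{bb} improved this to $\chi(G)\le C_{F,k}(\log|G|)^{14k}$ for $\omega(G)\le k$. The latter bound is exponential in the clique number, and is trivial once $\omega(G)\ge\log|G|$.

We show that the dependence on the clique number is quasi-polynomial for every forest.

\begin{theorem}\label{thm:main}
For every forest $F$ there exists $c>0$ such that every $F$-free graph $G$ with $\omega(G)=\omega\ge2$ satisfies
\[
\chi(G)\le(\omega\log|G|)^{c\log\omega}.
\]
\end{theorem}

We have not removed the term $\log|G|$. So Theorem~\ref{thm:main} does not prove the Gy\'arf\'as--Sumner conjecture, and it does not contain the theorem of~\cite{hzz} when $\omega$ is very small compared with $|G|$. Our constant is $c=O(t^3\log t)$ for a forest on $t\ge2$ vertices, whereas the exponent in~\cite{bb} is independent of $F$. For stable sets, the number of vertices can be replaced by the average degree.

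\begin{theorem}\label{thm:stable}
For every forest $F$ there exists $c>0$ with the following property. If $G$ is $F$-free, $\omega(G)\le\omega$, and $G$ has average degree at most $d$, where $\omega,d\ge2$, then
\[
\alpha(G)\ge|G|\,(\omega\log d)^{-c\log\omega}.
\]
\end{theorem}

Both theorems fail whenever $F$ has a cycle, because of the graphs of large girth and stability number $n^{1-\Omega(1)}$ found by Erd\H{o}s~\cite{erdos}. They have the following consequences.

\begin{corollary}\label{cor:main}
For every forest $F$ and every $\eps>0$ there exist $C,\delta>0$ such that the following hold for every $F$-free graph $G$ with $n$ vertices and clique number $\omega\ge2$.
\begin{enumerate}
\item If $\omega\ge(\log n)^\eps$, then $\chi(G)\le\omega^{C\log\omega}$.
\item Either $\omega\ge2^{\delta\sqrt{\log n}}$ or $\chi(G)\le n^\eps$.
\item If $s\ge2$ and $K_{s,s}$ is not a subgraph of $G$, then $\alpha(G)\ge n\,(\omega\log s)^{-C\log\omega}$.
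\end{enumerate}
\end{corollary}

Erd\H{o}s and Hajnal~\cite{eh} proved that excluding any fixed induced subgraph forces a clique or a stable set of size $2^{\delta\sqrt{\log n}}$. By (b), when a forest is excluded, the stable set in their theorem can be taken to have size $n^{1-\eps}$.

The proof does not reduce the clique number of the graph directly. A \emph{$q$-partition} of $G$ is a partition of $V(G)$ into sets of clique number at most $q$. We say that $G$ is \emph{$(t,q)$-covered} if it has a list of at most $t$ $q$-partitions such that every edge lies inside a class of at least one of them. For $t\ge1$, every graph is $(t,\omega(G))$-covered, and a $(t,1)$-covered graph has no edges. Our main step halves $q$ at a cost polynomial in $q$ and in the logarithm of the maximum degree, while keeping $t$ fixed.

\begin{theorem}\label{thm:halving}
Let $T$ be a tree with $t\ge3$ vertices, let $q\ge2$ be a power of two, and let $\Delta\ge1$. Put
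\[
\sigma=(4t^6q)^{-4t^2},\qquad L=\log(2\Delta),\qquad \beta=2^{-2t-13}\sigma L^{-2}.
\]
Every $T$-free $(t,q)$-covered graph $G$ with maximum degree at most $\Delta$ has a $(t,q/2)$-covered induced subgraph with at least $\beta^t|G|$ vertices.
\end{theorem}

To prove this we remove the leaves of $T$ one at a time. For each leaf we pass to a large set $Y$ in which every vertex has exactly one neighbor in some outside set $R$. The neighborhoods of the vertices of $R$ form a new partition of $Y$, and we arrange that it is a $(q/2)$-partition. When only one edge of $T$ remains, the partitions built so far cover all edges.

Several ingredients come from earlier work. The regularization lemma, and the use of a tree-indexed random walk to locate a dense pair of neighborhoods, are from Bierbaumer and Buci\'c~\cite{bb}. Adding a leaf from a set that covers one part of a graph and misses the others is a device of Chudnovsky, Scott, Seymour and Spirkl~\cite{pure1}. Splitting the clique number across a complete or nearly complete pair is the source of the quasi-polynomial bounds in~\cite{sss4,nguyenpairs,hzz}. The proof of Lemma~\ref{lem:dense} is a form of dependent random choice~\cite{drc}.

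Section~\ref{sec:prelim} fixes notation and records three standard facts. Section~\ref{sec:thin} finds large sets of small clique number inside neighborhoods. Section~\ref{sec:private} constructs the sets $Y$ and $R$. Section~\ref{sec:main} proves Theorem~\ref{thm:halving} and deduces the other results.

\section{Preliminaries}\label{sec:prelim}

For a graph $H$, the set of neighbors of a vertex $v$ is $N_H(v)$, its degree is $d_H(v)$, and $e(H)$ is the number of edges. We abbreviate $N_G(v)$ to $N(v)$ and $\omega(G[X])$ to $\omega(X)$. For $A,B\subseteq V(G)$, not necessarily disjoint, $e(A,B)$ is the number of ordered pairs $(a,b)\in A\times B$ such that $a$ and $b$ are adjacent in $G$. A vertex is regarded as non-adjacent to itself. A \emph{subgraph} need not be induced. Note that induced subgraphs of $(t,q)$-covered graphs are $(t,q)$-covered.

The first lemma is a version of the regularization lemma in~\cite{bb}.

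\begin{lemma}\label{lem:regular}
Let $\Gamma$ have $n\ge1$ vertices and maximum degree at most $\Delta\ge1$, and let $L=\log(2\Delta)$. Then $\Gamma$ has an induced subgraph with at least $n/2$ vertices that either is edgeless, or has maximum degree $D\ge1$ and at least $nD/(8L)$ edges.
\end{lemma}

\begin{proof}
As long as the current graph has maximum degree $D\ge1$ and fewer than $n/(2L)$ vertices of degree more than $D/2$, delete those vertices. Each step at least halves the maximum degree. So there are at most $L$ steps, and at least $n/2$ vertices survive. If the final graph has maximum degree $D\ge1$, it has at least $n/(2L)$ vertices of degree more than $D/2$, and hence at least $nD/(8L)$ edges.
\end{proof}

\begin{lemma}\label{lem:core}
Let $\delta>0$ and $n\ge1$. A graph with at most $n$ vertices and at least $\delta n$ edges has a nonempty subgraph of minimum degree at least $\delta$.
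\end{lemma}

\begin{proof}
Repeatedly deleting a vertex of degree less than $\delta$ removes fewer than $\delta n$ edges in total.
\end{proof}

\begin{lemma}[Tree-indexed random walk; see~\cite{bb}]\label{lem:walk}
Let $T$ be a tree and let $H$ be a nonempty graph without isolated vertices. There is a random homomorphism $\varphi\colon T\to H$ with the following property. For every path $u_0\hbox{-}u_1\hbox{-}\cdots\hbox{-}u_m$ of $T$ with $m\ge2$, conditionally on $\varphi(u_1),\dots,\varphi(u_{m-1})$, the vertices $\varphi(u_0)$ and $\varphi(u_m)$ are independent and uniform in $N_H(\varphi(u_1))$ and $N_H(\varphi(u_{m-1}))$ respectively.
\end{lemma}

\begin{proof}
Root $T$, and map the root to $x\in V(H)$ with probability $d_H(x)/(2e(H))$. Map every other vertex to a uniformly chosen neighbor of the image of its parent. A homomorphism $\psi$ is obtained with probability
\[
\frac1{2e(H)}\prod_{v\in V(T)}d_H(\psi(v))^{1-d_T(v)},
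\]
which does not depend on the root. Taking $u_0$ as the root, we see that $(\varphi(u_0),\dots,\varphi(u_m))$ equals a given walk $(y_0,\dots,y_m)$ of $H$ with probability $(2e(H))^{-1}\prod_{i=1}^{m-1}d_H(y_i)^{-1}$. This depends only on $y_1,\dots,y_{m-1}$, and the lemma follows.
\end{proof}

\section{Thin sets}\label{sec:thin}

Throughout Sections~\ref{sec:thin} and~\ref{sec:private}, $T,t,q,\Delta,\sigma,L,\beta$ are as in Theorem~\ref{thm:halving}.

\begin{definition}
A set $S$ of vertices is \emph{thin} if $\omega(S)\le q/2$.
\end{definition}

Subsets of thin sets are thin. Since $q\ge2$, so are single vertices.

\subsection{Dense pairs}

The next lemma uses only that $T$ is bipartite.

\begin{lemma}\label{lem:dense}
Let $G$ be $T$-free with $\omega(G)\le q$. Let $A,B\subseteq V(G)$ be nonempty with $e(A,B)\ge\rho|A||B|$, where $0<\rho\le1$, and put $\eta=(\rho/(4q))^{3t^2}$. Then $A$ has a thin subset of size at least $\eta|A|$, or $B$ has a thin subset of size at least $\eta|B|$.
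\end{lemma}

\begin{proof}
Suppose that neither holds. As single vertices are thin, $\eta|A|>1$ and $\eta|B|>1$. Put
\[
\eps=\frac1{2q},\qquad\theta=\frac{\rho}{4q},\qquad\gamma=\theta^{t^2},
\]
so that $\eta=\theta^{3t^2}$. We have $\theta\le1/8$, $\eps\ge2\theta$ and $\rho/2\ge2\theta$. Since $\theta^{2t^2-2t}\le1/(4t^2)$,
\begin{equation}\label{eq:slack}
\eps^{2t}\gamma\ge4t^2\eta.
\end{equation}
Call a set $X$ \emph{large} if $X\subseteq A$ and $|X|\ge2\eta|A|$, or if $X\subseteq B$ and $|X|\ge2\eta|B|$. A vertex $v$ is \emph{dense to $X$} if $|X\setminus N(v)|<\eps|X|$.

\begin{claim}\label{clm:few}
If $X$ is large, then fewer than $\eta|A|$ vertices of $A$, and fewer than $\eta|B|$ vertices of $B$, are dense to $X$.
\end{claim}

\begin{subproof}
It is enough to show that the vertices dense to $X$ form a thin set. Otherwise they contain a clique $K$ of size $q/2+1\le q$. At least $(1-q\eps)|X|=|X|/2$ vertices of $X$ are adjacent to every vertex of $K$. These vertices form a thin set, because $\omega(G)\le q$. As $X$ is large, this contradicts our assumption.
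\end{subproof}

Let $(I,J)$ be the bipartition of $T$, so $|I|,|J|\le t-1$. Fix a linear order on $I$. Choose $a_i\in A$ for $i\in I$, independently and uniformly. Let $Z$ be the set of vertices of $B$ adjacent to every $a_i$. Put $\xi=|Z|/|B|$ if the $a_i$ are pairwise non-adjacent, and $\xi=0$ otherwise.

\begin{claim}\label{clm:common}
$\Pr[\xi\ge\gamma]\ge\gamma$.
\end{claim}

\begin{subproof}
At least $\rho|B|/2$ vertices $b\in B$ have at least $\rho|A|/2$ neighbors in $A$. Fix such a vertex $b$. We count tuples $(a_i)_{i\in I}$ of pairwise non-adjacent vertices of $N(b)\cap A$. Start with $X=N(b)\cap A$. For each $i\in I$ in turn, choose $a_i\in X$ not dense to $X$, and replace $X$ by $X\setminus N(a_i)$. At all times
\[
|X|\ge\eps^{t-1}\rho|A|/2\ge2\theta^t|A|.
\]
So $X$ is large, and Claim~\ref{clm:few} leaves at least $\theta^t|A|$ choices at each step. Hence, with probability at least $\theta^{t(t-1)}$, the random vertices $a_i$ are pairwise non-adjacent and $b\in Z$. Summing over $b$ gives $\mathbb E\,\xi\ge(\rho/2)\theta^{t(t-1)}\ge2\gamma$. The claim follows because $0\le\xi\le1$.
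\end{subproof}

Let $j\in J$ and $i\in I$ be non-adjacent in $T$. Define $X_{j,i}$ to be the set of all $b\in B$ such that
\begin{itemize}
\item $b$ is adjacent to $a_h$ for every $h\in N_T(j)$, and
\item $b$ is non-adjacent to $a_h$ for every $h\in I\setminus N_T(j)$ with $h<i$.
\end{itemize}
Say that $(j,i)$ \emph{fails} if $X_{j,i}$ is large and $a_i$ is dense to it. The set $X_{j,i}$ does not depend on $a_i$. So by Claim~\ref{clm:few}, each of the at most $t^2/4$ pairs fails with probability less than $\eta$. The probability that two of the $a_i$ coincide is at most $t^2/(2|A|)<t^2\eta/2$. Since $t^2\eta<\gamma$ by~\eqref{eq:slack}, Claim~\ref{clm:common} gives an outcome in which the $a_i$ are distinct, $\xi\ge\gamma$, and no pair fails. Fix this outcome. In particular, the $a_i$ are pairwise non-adjacent.

For $j\in J$, let $B_j$ be the set of $b\in B$ such that for every $i\in I$, $b$ is adjacent to $a_i$ if and only if $ij\in E(T)$. The common neighborhood in $B$ of the vertices $a_h$ with $h\in N_T(j)$ contains $Z$, and so has at least $\gamma|B|$ vertices. We obtain $B_j$ from it by deleting the neighbors of the other $a_i$, in order. No pair fails, and every subset of $B$ with at least $\eps^t\gamma|B|$ vertices is large by~\eqref{eq:slack}. So each deletion keeps at least an $\eps$ fraction, and $|B_j|\ge\eps^t\gamma|B|$.

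Finally we choose $b_j\in B_j$ for each $j\in J$ in turn. We require that $b_j$ differ from all vertices chosen so far, including the $a_i$, and that it be dense to none of the current sets $B_{j'}$ with $j'$ still to be treated. We then replace each such $B_{j'}$ by $B_{j'}\setminus N(b_j)$. By~\eqref{eq:slack}, the sets still to be treated always have at least $\eps^{2t}\gamma|B|\ge4t^2\eta|B|$ vertices, and so are large. By Claim~\ref{clm:few}, the requirements exclude fewer than $t+t\eta|B|<2t\eta|B|$ vertices of $B_j$. So every choice can be made. The vertices $a_i$ $(i\in I)$ and $b_j$ $(j\in J)$ induce a copy of $T$, a contradiction.
\end{proof}

\subsection{Thin sets in neighborhoods}

\begin{lemma}\label{lem:star}
Let $G$ be $T$-free and $(t,q)$-covered. Let $H$ be a nonempty subgraph of $G$ with minimum degree at least $\delta>0$. Then there are a vertex $r$ of $H$ and a thin set $S\subseteq N_H(r)$ with $|S|\ge\sigma\delta$.
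\end{lemma}

\begin{proof}
If $\sigma\delta\le1$, take for $S$ a single neighbor of any vertex. So we may assume that $\delta>1/\sigma\ge t^2$.

Let $\varphi\colon T\to H$ be the random homomorphism of Lemma~\ref{lem:walk}. As $G$ is $T$-free, in every outcome there are distinct non-adjacent vertices of $T$ whose images are equal or adjacent in $G$. There are fewer than $t^2/2$ such pairs of vertices of $T$. So for some fixed pair $u,v$, this event has probability at least $2/t^2$. By Lemma~\ref{lem:walk}, $\Pr[\varphi(u)=\varphi(v)]\le1/\delta\le1/t^2$. Hence $\varphi(u)$ and $\varphi(v)$ are adjacent in $G$ with probability at least $1/t^2$. Condition on the images of the internal vertices of the path of $T$ between $u$ and $v$. By averaging, there are $x,y\in V(H)$, possibly equal, such that $A=N_H(x)$ and $B=N_H(y)$ satisfy
\[
e(A,B)\ge t^{-2}|A||B|.
\]

For $C\subseteq V(G)$ put $e_C=e(A\cap C,B\cap C)/(|A||B|)$. Since $G$ is $(t,q)$-covered, it has a $q$-partition $\mathcal Q$ with $\sum_{C\in\mathcal Q}e_C\ge t^{-3}$. By the Cauchy--Schwarz inequality,
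\[
\sum_{C\in\mathcal Q}\sqrt{e_C}\le\sum_{C\in\mathcal Q}\sqrt{\frac{|A\cap C|}{|A|}\cdot\frac{|B\cap C|}{|B|}}\le1.
\]
Therefore some $C\in\mathcal Q$ has $\sqrt{e_C}\ge t^{-3}$. The sets $A'=A\cap C$ and $B'=B\cap C$ satisfy $e(A',B')\ge t^{-6}|A||B|$. It follows that
\[
|A'|\ge t^{-6}\delta,\qquad|B'|\ge t^{-6}\delta,\qquad e(A',B')\ge t^{-6}|A'||B'|.
\]
Since $\omega(C)\le q$, we may apply Lemma~\ref{lem:dense} to $G[C]$ with $\rho=t^{-6}$. It gives a thin subset of $N_H(x)$ or of $N_H(y)$ of size at least $(4t^6q)^{-3t^2}t^{-6}\delta\ge\sigma\delta$.
\end{proof}

\section{Private pairs}\label{sec:private}

Let $\mathcal P$ be a list, possibly empty, of partitions of $V(G)$. Two distinct vertices are \emph{separated} by $\mathcal P$ if they lie in different classes of every partition in $\mathcal P$. An edge is \emph{free} if its ends are separated.

\begin{definition}
A \emph{private pair} for $\mathcal P$ is a pair $(Y,R)$ of disjoint subsets of $V(G)$ such that
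\begin{enumerate}
\item every vertex of $Y$ is separated by $\mathcal P$ from every vertex of $R$;
\item every vertex of $Y$ has exactly one neighbor in $R$;
\item for every $r\in R$, the \emph{star} $N(r)\cap Y$ is thin.
\end{enumerate}
\end{definition}

By (b) and (c), the nonempty stars form a $(q/2)$-partition of $G[Y]$. The next lemma is the only place where the factor $L$ is lost.

\begin{lemma}\label{lem:private}
Let $G$ be a $T$-free $(t,q)$-covered graph with $n\ge1$ vertices and maximum degree at most $\Delta$. Let $\mathcal P$ be a list of $k\le t$ partitions of $V(G)$. Then either some set of at least $n/2$ vertices contains no free edge, or there is a private pair $(Y,R)$ for $\mathcal P$ with $|Y|\ge\beta n$.
\end{lemma}

\begin{proof}
Suppose that the first outcome does not hold. We argue in three steps.

\emph{Step 1: packing thin stars.}
Apply Lemma~\ref{lem:regular} to the graph on $V(G)$ formed by the free edges. We obtain an induced subgraph $\Gamma$ of that graph with maximum degree $D\ge1$ and at least $nD/(8L)$ edges. Put $s=\sigma D/(16L)$. Choose a maximal family of pairs $(r_1,S_1),\dots,(r_m,S_m)$ such that
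\begin{itemize}
\item $r_i\in V(\Gamma)$, and $S_i\subseteq N_\Gamma(r_i)$ is thin with $|S_i|\ge s$, and
\item the sets $\{r_i\}\cup S_i$ are pairwise disjoint.
\end{itemize}
We call $r_1,\dots,r_m$ the \emph{centers}. Let $U$ be the union of the sets $\{r_i\}\cup S_i$.

If $|U|<n/(16L)$, then $\Gamma-U$ has at least $nD/(16L)$ edges. By Lemma~\ref{lem:core}, it has a nonempty subgraph of minimum degree at least $D/(16L)$. Lemma~\ref{lem:star} then provides a further pair, contrary to maximality. So $|U|\ge n/(16L)$. Each $S_i$ is nonempty, and hence $W=S_1\cup\dots\cup S_m$ satisfies $|W|\ge n/(32L)$.

\emph{Step 2: bounding the overlap.}
Put $M=2D/s=32L/\sigma$. Since $m\le|W|/s$, at most $mD\le M|W|/2$ edges of $\Gamma$ join a center to $W$. Let $W'$ be the set of vertices of $W$ that are adjacent in $\Gamma$ to at most $M$ centers. Then
\[
|W'|\ge|W|/2\ge n/(64L).
\]

\emph{Step 3: sampling.}
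\emph{Select} each center with probability $p=1/(2M)$. For each partition in $\mathcal P$, color each of its classes red or blue with probability $1/2$. All these choices are independent. Call a vertex \emph{red} if the $k$ classes containing it are all red, and \emph{blue} if they are all blue. (When $k=0$, every vertex is both.) Let $R$ be the set of selected red centers. Let $Y$ be the set of blue vertices $y\in W'$ such that, where $y\in S_i$, we have $r_i\in R$ and no other selected center is adjacent to $y$ in $\Gamma$.

We check that $(Y,R)$ is a private pair. The two sets are disjoint because $W$ contains no center. A red vertex is separated from every other vertex that is blue, which gives (a). In particular every edge of $G$ between $Y$ and $R$ is free, and so is an edge of $\Gamma$. Thus the only neighbor in $R$ of a vertex $y\in Y\cap S_i$ is $r_i$. This gives (b). It also shows that $N(r_i)\cap Y\subseteq S_i$ for $r_i\in R$, which gives (c).

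Let $y\in W'\cap S_i$. The edge $r_iy$ is free, so $r_i$ is red and $y$ is blue with probability $4^{-k}$. Independently of this, with probability at least $p(1-Mp)=p/2$, the center $r_i$ is selected and no other center adjacent to $y$ in $\Gamma$ is selected. Hence
\[
\mathbb E|Y|\ge\frac n{64L}\cdot4^{-t}\cdot\frac{\sigma}{128L}=\beta n.
\]
Some outcome therefore has $|Y|\ge\beta n$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

\subsection{Removing leaves}

\begin{proof}[Proof of Theorem~\ref{thm:halving}]
We may assume that $G$ is nonempty. Order the vertices of $T$ as $v_1,\dots,v_t$ so that each $v_i$ with $i\ge2$ has exactly one neighbor among $v_1,\dots,v_{i-1}$. Let $T_i$ be the subtree induced by $v_1,\dots,v_i$. Given a list of partitions, call an induced copy of $T_i$ \emph{rainbow} if its vertices are pairwise separated by the list.

Choose $k\in\{0,\dots,t-2\}$ maximum such that there are a set $X\subseteq V(G)$ and a list $\mathcal P$ of $k$ $(q/2)$-partitions of $G[X]$ satisfying
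\begin{itemize}
\item $|X|\ge\beta^k|G|$, and
\item $G[X]$ has no induced copy of $T_{t-k}$ that is rainbow for $\mathcal P$.
\end{itemize}
This is possible, since $G$ is $T$-free and so $k=0$ qualifies with $X=V(G)$.

If $k=t-2$, then $T_{t-k}$ is a single edge. So $G[X]$ has no free edge, which means that every edge lies inside a class of a partition in $\mathcal P$. Hence $G[X]$ is $(t,q/2)$-covered, as required.

Now let $k\le t-3$. The graph $G[X]$ is $T$-free and $(t,q)$-covered, so Lemma~\ref{lem:private} applies to it and $\mathcal P$. If some $X'\subseteq X$ with $|X'|\ge|X|/2$ contains no free edge, then $G[X']$ is $(t,q/2)$-covered and has at least $\beta^t|G|$ vertices, and we are done. Otherwise $G[X]$ has a private pair $(Y,R)$ for $\mathcal P$ with $|Y|\ge\beta^{k+1}|G|$. Let $\mathcal P'$ consist of the restrictions to $Y$ of the partitions in $\mathcal P$, together with the partition of $Y$ into stars. This is a list of $k+1$ $(q/2)$-partitions of $G[Y]$.

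By the maximality of $k$, some $Q\subseteq Y$ induces a copy of $T_{t-k-1}$ that is rainbow for $\mathcal P'$. Let $y\in Q$ represent the neighbor of $v_{t-k}$ in $T_{t-k}$, and let $r$ be the neighbor of $y$ in $R$. No other vertex of $Q$ lies in the same star as $y$, so $y$ is the only neighbor of $r$ in $Q$. Moreover, $\mathcal P$ separates $r$ from every vertex of $Q$. Thus $Q\cup\{r\}$ induces a copy of $T_{t-k}$ in $G[X]$ that is rainbow for $\mathcal P$, a contradiction.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Let $T$ be a tree that contains $F$ as an induced subgraph and has $t=\max(3,|F|+1)$ vertices. Then $G$ is $T$-free. At least half of the vertices of $G$ have degree at most $2d$; let $G_0$ be the subgraph that they induce. Put $\Delta=2d$, so that $\log(2\Delta)\le3\log d$.

Let $w$ be the power of two with $\omega\le w<2\omega$. The graph $G_0$ is $(t,w)$-covered. Apply Theorem~\ref{thm:halving} successively with $q=w,w/2,\dots,2$. After $\log w\le2\log\omega$ applications we reach a $(t,1)$-covered induced subgraph, whose vertex set is stable. In each application,
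\[
1/\beta\le2^{2t+13}(8t^6\omega)^{4t^2}(3\log d)^2\le(\omega\log d)^{c_0},
\]
where $c_0=O(t^2\log t)$ depends only on $t$; here we use $\omega\ge2$ and $\log d\ge1$. Therefore
\[
\alpha(G)\ge\tfrac12|G|\,(\omega\log d)^{-2c_0t\log\omega},
\]
and $c=2c_0t+1$ satisfies the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $n=|G|\ge2$, let $c'$ be the constant of Theorem~\ref{thm:stable}, and put $K=(\omega\log n)^{c'\log\omega}$. Theorem~\ref{thm:stable} with $d=n$ shows that every induced subgraph $G'$ of $G$ has a stable set of size at least $|G'|/K$. Remove such stable sets one after another. After $m\ge1$ removals, fewer than $ne^{-m/K}$ vertices remain. Hence
\[
\chi(G)\le\lceil K\ln n\rceil\le2K\log n\le(\omega\log n)^{(c'+1)\log\omega}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Let $c$ satisfy both Theorem~\ref{thm:main} and Theorem~\ref{thm:stable}. In (a) we have $\log n\le\omega^{1/\eps}$, and so $\chi(G)\le\omega^{c(1+1/\eps)\log\omega}$.

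For (b), put $\delta=\min(1,\eps/(3c))$ and suppose that $\log\omega<\delta\sqrt{\log n}$. Since $\log\log n\le2\sqrt{\log n}$,
\[
\log\chi(G)\le c\log\omega\,(\log\omega+\log\log n)\le3c\delta\log n\le\eps\log n.
\]

For (c), we use a theorem of Scott, Seymour and Spirkl~\cite{sss1}: there is $b\ge1$, depending only on $F$, such that for every $s\ge2$, every $F$-free graph with no $K_{s,s}$ subgraph has degeneracy at most $s^b$. So $G$ has average degree at most $d=s^{b+1}$. Now Theorem~\ref{thm:stable} gives the result, since $\log d=(b+1)\log s$ and $b+1\le\omega^{\log(b+1)}$.
\end{proof}

\end{document}
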